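\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Nb}{{\mathcal N}}
\newcommand{\Pb}{{\mathbb P}}

\begin{document}

\title{Configuration space topology neither enforces nor excludes a phase transition for confining short-range potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask what the topology of the energy sublevel sets of a classical lattice system implies about its phase transitions when the potential is smooth, of finite range, and confining. Two theorems are proved. First, every such potential with a periodic ground state and without flat minima has a partner with the same topology, at every energy and system size, whose free energy is analytic at all temperatures. Second, in two or more dimensions, every such potential has a partner with the same topology and a first-order transition at any prescribed temperature, with a latent heat covering any prescribed bounded energy interval above the ground state. Purely topological criteria, sufficient or necessary, are therefore void in these classes. In particular, a first-order transition occurs for a translation-invariant potential with a single critical point.
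\end{abstract}

\pacs{05.70.Fh, 05.50.+q, 02.40.-k}

\maketitle

A phase transition shows up as a singularity of the free energy in the limit of infinitely many degrees of freedom. Since the free energy can rarely be computed, one would like to recognize a transition from simpler properties of the potential energy $V$. The topological approach \cite{Caiani,Review} proposes to use the topology of the sets
\begin{equation}
M_v=\{q\mid V(q)\leqslant Nv\},
\end{equation}
where $N$ is the number of degrees of freedom. In several solvable mean-field models the transition coincides with an abrupt change of this topology \cite{CaPeCo,ktrig}. This has prompted a search for topological conditions which are sufficient, or at least necessary, for a transition.

On the side of sufficiency, Kastner \cite{Kastner} compared two versions of Burkhardt's solid-on-solid model \cite{Burkhardt}, only one of which has a transition. Their topology changes turned out to be similar, though not identical. He inferred that a purely topological sufficient condition is out of reach for non-confining potentials, and suspected the lack of confinement to be responsible. Related evidence comes from spherical models \cite{RiSt,RiRiSt} and further one-dimensional systems \cite{AnRuZa}, and non-topological ingredients, such as the statistical measure \cite{AnRuZa} or Hessian determinants \cite{KSS}, have been advocated. However, even two models with identical topology and different thermodynamics rule out only a criterion which applies to those two. Some other topology change might still force a transition. For confining short-range potentials this was singled out as the main open question in \cite{Review}, and the search has continued since \cite{DiCairano}.

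On the side of necessity, the theorem announced in \cite{FraPe} was refuted by Kastner and Mehta \cite{KaMe}. They showed that all topology changes of the two-dimensional $\varphi^4$ model lie below its numerically determined transition energy. This leaves room for a transition to be tied to a topology change at a different energy \cite{AnRuZa}, or to one which emerges only as $N\to\infty$ \cite{Gori18,Gori22}.

In this Letter both questions are treated for whole classes of confining short-range potentials, and without computing any topological invariant. Starting from a given potential, we deform it so that every $M_v$ keeps its topology exactly. One deformation removes all phase transitions, and another creates one at a chosen place.

{\em Burkhardt model:} The mechanism is easily seen in the example of \cite{Kastner}. There $V=\sum_i[\,|q_{i+1}-q_i|-{\bf 1}(|q_i|\leqslant1)]$, with (a) $q_i\geqslant0$, which has a transition, or (b) $q_i\in\R$, which has none. Put $x_i=\int_0^{q_i}\rho$, where $\rho>0$ is smooth and not integrable on any half-line, and regard $V$ as a function of $x$. This defines a new model whose sublevel sets are diffeomorphic to the old ones. Its Gibbs weight refers to $dx=\rho\,dq$, so its free energy is determined by the norm of the transfer operator with kernel
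\begin{equation}
\sqrt{w(q)}\,e^{-\beta|q-q'|}\sqrt{w(q')},\qquad w=\rho\,e^{\beta{\bf 1}(|q|\leqslant1)}.
\end{equation}

In case (a) take $\rho=1/(1+q)$. The kernel is positive, square integrable and analytic in $\beta$. Its largest eigenvalue is thus simple and analytic, and the transition has disappeared.

In case (b) let $1-\rho\geqslant0$ be a nonzero bump outside the well. The norm is $\sup_f 2\beta\int wf^2/\int(f'^2+\beta^2f^2)$, which is at least $2/\beta$. Since $\int_{-1}^1f^2\leqslant{\rm const}\int[f'^2+(1-\rho)f^2]$, it equals $2/\beta$ for small $\beta$. A trial function inside the well shows that it is larger for large $\beta$. A transition has appeared.

The two versions can thus exchange their roles with no change of topology. We now show that confinement does not prevent this.

{\em Topological approach:} Let $\Lambda=(\Z/L\Z)^d$, $N=L^d$, and $q\in\R^\Lambda$. Distances are measured in the maximum norm. We call
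\begin{equation}\label{V}
V(q)=\sum_{k\in\Lambda}\phi_k(q),\qquad \phi_k(q)\geqslant u(q_k)-C,
\end{equation}
{\em admissible}\/ if $u(y)=c|y|^\alpha$ with $c,\alpha>0$, and $\phi_k$ is a $C^\infty$ function of the variables in the block $B_k$ of sites within distance $r\geqslant1$ of $k$. The $\phi_k$ do not depend on $L$ and repeat with some period $p$ in each direction, and $L$ runs through the large multiples of $p$. We write $\Nb_i$ for the set of sites within distance $2r$ of $i$, and $D=(4r+1)^d$ for its size. For $S\subset\Lambda$, $V_S$ is the sum of those $\phi_k$ whose blocks meet $S$. The infimum of $V/N$ over periodic configurations is denoted by $v_0$.

The thermodynamics is contained in the finite convex function
\begin{equation}\label{psi}
\psi_V(\beta)=\limsup_{L\to\infty}\frac{\ln Z_V(\beta)}N,\qquad Z_V=\int e^{-\beta V}dq.
\end{equation}
A phase transition is a point where $\psi_V$ is not analytic, and $-\psi_V'$ is the potential energy per site.

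Two potentials are {\em equivalent}\/ if $W=V\circ\Phi$ for some homeomorphism $\Phi$ of $\R^\Lambda$, whenever $L$ is a large multiple of a common period. A single map then identifies all their sublevel sets, together with the inclusions between them. Betti numbers, Euler characteristics, and any other topological measure of the strength of a topology change agree at every $v$. A condition is {\em purely topological}\/ if it does not distinguish equivalent potentials.

A {\em periodic ground state}\/ is a configuration $a$ of period $p$ (enlarged if need be) which minimizes $V$ for all $L$. We say that $V$ has {\em no flat minima}\/ if, for each $i$ and any values of the other variables, the minimizers of $q_i\mapsto V(q)$ form a Lebesgue null set. This is automatic for real-analytic $\phi_k$.

{\bf Theorem 1.} {\em Let $V$ be admissible, with a periodic ground state $a$ and no flat minima. There is a $C^\infty$ homeomorphism $h$ of $\R$, independent of $L$, such that the substitution $q_i=a_i+h(x_i)$ gives an admissible potential $W(x)$ with the following properties.}

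(i) {\em $Z_W$ has no zeros in the sector $|\arg\beta|<\pi/3$. The limit $\psi_W$ exists and is analytic for all $\beta>0$.}

(ii) {\em For observables bounded by one, the covariance of $O(x_i)$ and $O'(x_j)$ has modulus at most ${\rm const}\cdot e^{-|i-j|}$, uniformly in $\beta>0$ and $L$.}

{\em For any large $\beta_0$, $h$ may instead be taken to be a diffeomorphism. Then} (i) {\em and} (ii) {\em hold for ${\rm Re}\,\beta<\beta_0$, and any remaining transition has an energy per site below $v_0+O(\ln\beta_0/\beta_0)$.}

{\bf Theorem 2.} {\em Let $d\geqslant2$, let $V$ be admissible, and let $\beta_c>0$ and $v_0<v_1<v_2$. There is a diffeomorphism $\Phi$ such that $W=V\circ\Phi$ is admissible and}
\begin{equation}\label{kink}
-\psi_W'(\beta_c+)\leqslant v_1<v_2\leqslant-\psi_W'(\beta_c-).
\end{equation}
{\em The components of $\Phi-{\rm id}$ and $\Phi^{-1}-{\rm id}$ have finite range and are bounded, together with each of their derivatives, uniformly in $L$.}

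{\em Removing all transitions:} The proof of Theorem 1 has three steps. The idea is to stretch the coordinates so that, at every temperature, nearly all the accessible length of each axis belongs to values at which the interaction is negligible. After shifting the variables and subtracting constants, we may assume $a=0$, $\phi_k(0)=0$ and $V\geqslant0$. Define
\begin{equation}
\omega(\delta)=\delta+\max_k\,\max_{\|q\|_\infty\leqslant\delta}|\phi_k(q)|.
\end{equation}

The first step bounds the weight of excitations.

{\bf Lemma 1.} {\em There are $A\geqslant1$ and a non-increasing function $\gamma:(0,\infty)\to(0,\infty)$ with $\gamma(\infty)=0$, both independent of $L$, such that}
\begin{equation}\label{lem1}
\int_{\R^F}e^{-tV_S}\,dq_F\leqslant A^{|S|}\gamma(t)^{|F|}
\end{equation}
{\em whenever $F\subset S\subset\Lambda$, $t\omega(\delta)\leqslant1$, and $|q_j|\leqslant\delta$ for all $j\notin S$.}

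{\em Proof.} For arbitrary values of the variables in $S$,
\begin{equation}\label{two}
V_S\geqslant\sum_{i\in S}u(q_i)-CD|S|,\qquad tV_S\geqslant-D^2|S|.
\end{equation}
The first bound follows from (\ref{V}). For the second, set all variables outside $\bigcup_{i\in S}\Nb_i$ to zero. This leaves $V_S$ unchanged. At most $D^2|S|$ other terms of $V$ are then nonzero, each is at most $\omega(\delta)$, and $V\geqslant0$.

For $t\leqslant2$, the first bound gives (\ref{lem1}) with $\gamma=\max(1,\int e^{-tu})$. Let $t>2$, so that $\delta<1$. Choose $F'\subset F$ with mutual distances larger than $2r$ and $|F'|\geqslant|F|/D$, and put $\Delta_i=V_{\{i\}}-\min_{q_i}V_{\{i\}}$. Then $V_S-\sum_{i\in F'}\Delta_i$ is the minimum of $V_S$ over $q_{F'}$, so it obeys the second bound in (\ref{two}). We write $tV_S=V_S+(t-1)V_S$ and use
\[
\sum_{i\in F'}\sum_{j\in\Nb_i}u(q_j)\leqslant D\sum_{j\in S}u(q_j)+cD|S|
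\]
to obtain
\begin{align}
tV_S&\geqslant\sum_{i\in F'}H_i+\frac12\sum_{j\in F\setminus F'}u(q_j)-{\rm const}\,|S|,\\
H_i&=(t-1)\Delta_i+\frac1{2D}\sum_{j\in\Nb_i}u(q_j).\nonumber
\end{align}
The integral $\int e^{-H_i}dq_i$ is a continuous function of the other variables in $\Nb_i$ and vanishes at infinity. As $t\to\infty$ it decreases pointwise to zero, because there are no flat minima. By Dini's theorem and periodicity, its supremum $g(t)$ over these variables and over $i$ decreases to zero. Each $H_i$ contains only one variable of $F'$. Integrating first over $q_{F'}$, we bound the left side of (\ref{lem1}) by ${\rm const}^{|S|}g(t)^{|F'|}$. The claim follows with $\gamma=\min(1,g)^{1/D}$. $\Box$

In the second step we construct $h$. Let $0<\epsilon\leqslant1/4$ be small, depending only on $A$, $r$ and $d$, and put $\lambda=1+\epsilon$. Let $\theta$ be smooth, equal to $0$ below $1$ and to $1$ above $\lambda^2$, with $\theta'>0$ in between. Let $\theta_*$ be the minimum of $\theta'$ on $[\lambda^{1/2},\lambda^{3/2}]$. Choose $\delta_n>0$, $n\in\Z$, with $\delta_0=1$ and $\delta_n\leqslant e^{-n^2}$ for $n<0$, such that
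\begin{equation}\label{delta}
\delta_{n+1}\geqslant2\delta_n,\quad\gamma(t_n)\leqslant\epsilon\theta_*\delta_{n+1},\quad t_n:=\frac{\epsilon}{\omega(\delta_n)}.
\end{equation}
This is done recursively. Going upwards, one takes $\delta_{n+1}$ large. Going downwards, one takes $\delta_n$ small and uses $\gamma(\infty)=0$. Let $h$ be the odd function with
\begin{equation}
h(x)=\sum_{n\in\Z}\delta_n\,\theta(\lambda^{-n}x),\qquad x\geqslant0.
\end{equation}
The series converges locally uniformly with all derivatives, and each term vanishes near $0$. So $h$ is smooth, and $h'(x)>0$ for $x\neq0$. Moreover,
\begin{equation}\label{hb}
h(\lambda^n)\leqslant\delta_n,\qquad h'(x)\geqslant\theta_*\delta_n\lambda^{-n}\ \ \mbox{for }x\geqslant\lambda^{n+1}.
\end{equation}
Indeed, $h(\lambda^n)\leqslant\sum_{m<n}\delta_m$. On $[\lambda^{m+1/2},\lambda^{m+3/2}]$ the $m$th term has slope at least $\theta_*\delta_m\lambda^{-m}$, which increases with $m$. Hence $h$ is a homeomorphism of at least linear growth, and $W$ is admissible.

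The third step is a cluster expansion. Let $|\arg\beta|<\pi/3$ and $t={\rm Re}\,\beta$, so that $|\beta|<2t$. Fix $n$ by $t_{n+1}<t\leqslant t_n$, and use the single-site measure $d\nu=dx/(2\lambda^n)$. A site is called {\em good}\/ if $|x_i|\leqslant\lambda^n$, and {\em bad}\/ otherwise. The good values have $\nu$-mass one and satisfy $|q_i|\leqslant\delta_n$. On a block of good sites, $|\beta\phi_k|\leqslant2\epsilon$, and therefore
\begin{equation}\label{fk}
f_k=e^{-\beta\phi_k}-1\quad\mbox{obeys}\quad|f_k|\leqslant3\epsilon.
\end{equation}

The bad values up to $|x_i|=\lambda^{n+3}$ have mass $\lambda^3-1\leqslant4\epsilon$. Beyond them, (\ref{hb}) and (\ref{delta}) give
\[
d\nu\leqslant\frac{dq}{\theta_*\delta_{n+2}}\leqslant\frac{\epsilon\,dq}{\gamma(t)}.
\]
We apply Lemma 1 with $\delta=\delta_n$ and with $F$ the set of sites in the latter range, and sum over $F\subset S$. For any good values outside $S$, this yields
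\begin{equation}\label{badS}
\int_{S\ {\rm bad}}|e^{-\beta V_S}|\prod_{i\in S}d\nu(x_i)\leqslant(5A\epsilon)^{|S|}.
\end{equation}

Now split $Z_W$ according to the set $S$ of bad sites. Expand the product of $1+f_k$ over the blocks which miss $S$ into a sum of terms $\prod_{k\in G}f_k$. Each resulting integral factorizes over the groups of overlapping cubes $\Nb_i$, $i\in S\cup G$. Collecting the groups with the same union $X$, we get
\begin{equation}\label{poly}
Z_W=(2\lambda^n)^N\sum_{\{X_1,X_2,\dots\}}\prod_m z(X_m),
\end{equation}
where the sum is over families of disjoint connected sets. A given $X$ arises from at most $3^{|X|}$ pairs $(S,G)$, each with $|S|+|G|\geqslant|X|/D$. By (\ref{fk}) and (\ref{badS}),
\begin{equation}\label{z}
|z(X)|\leqslant\big[3(10A\epsilon)^{1/D}\big]^{|X|},
\end{equation}
where a spare factor of two has been included in $10A\epsilon$. The right side does not depend on $\beta$.

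We use the Koteck\'y--Preiss theorem \cite{KP} in the following form. Suppose that $\sum_{X\ni i}|z(X)|e^{2|X|}\leqslant1$ for all $i$. Then the sum in (\ref{poly}) is nonzero, and its logarithm is a sum over clusters of overlapping sets. Each cluster term depends only on the weights of its own sets. The clusters of total size at least $\ell$ which contain a given site contribute at most $e^{-\ell}$ in absolute value.

At most $(2d)^{2\ell}$ connected sets of size $\ell$ contain a given site, so (\ref{z}) implies the hypothesis for small $\epsilon$. Thus $Z_W\neq0$ in the whole sector. Clusters of size below $L/2$ have the same weights as on $\Z^d$, so $N^{-1}\ln Z_W$ converges for real $\beta$. The functions $Z_W^{1/N}$ are holomorphic in the sector, and locally uniformly bounded by confinement. By Vitali's theorem their limit is holomorphic, which proves (i).

For (ii), let $i\neq j$, and multiply $e^{-\beta\phi_i}$ by $1+\zeta O$ and $e^{-\beta\phi_j}$ by $1+\zeta'O'$, where $|\zeta|,|\zeta'|\leqslant\epsilon$. The bound (\ref{z}) survives. The covariance is $\partial_\zeta\partial_{\zeta'}\ln Z_W$ at zero, and only clusters containing both sites contribute to it. Cauchy's estimate bounds it by $\epsilon^{-2}e^{-|i-j|}$.

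Finally, let $n_0<0$ be the index belonging to $t=\beta_0$. Modify $h$ inside $(-\lambda^{n_0},\lambda^{n_0})$ so that $h'>0$ everywhere. For $t\leqslant\beta_0$ this affects none of the estimates. The configurations without bad sites give $\psi_W(\beta_0)\geqslant\ln(2\lambda^{n_0})-\epsilon$. Since $\omega(\delta)=O(\delta)$ for $\delta\leqslant1$, we have $2\lambda^{n_0}\geqslant\delta_{n_0+1}\geqslant{\rm const}/\beta_0$. Also, $\psi_W(1)$ is bounded above independently of $\beta_0$. By convexity, the energy per site at any $\beta\geqslant\beta_0$ is at most $[\psi_W(1)-\psi_W(\beta_0)]/(\beta_0-1)=O(\ln\beta_0/\beta_0)$. This completes the proof of Theorem 1.

{\em Creating a transition:} For Theorem 2 we let the Jacobian carry an interaction. It will cancel $\beta_cV$ on a bounded range of values and leave an Ising ferromagnet in its place. The two Ising phases then coexist by an exact symmetry, but they have different values of $V$. Transitions driven by a competition of energy and entropy are well known \cite{KoSh}. The exact cancellation is what allows $V$ to be arbitrary here.

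The first step is a finite-range version of the triangular maps of Rosenblatt and Knothe \cite{Knothe}.

{\bf Lemma 2.} {\em Let $U$ be a periodic sum with finitely many terms per site, each a smooth, compactly supported function of the variables in a set of diameter at most $R$. Then there is a periodic diffeomorphism $\Phi$, with the range and boundedness properties stated in Theorem 2, whose inverse has Jacobian determinant $e^U$.}

{\em Proof.} Take a period $P>R$ and number the $P^d$ residue classes of sites modulo $P$. The sites of any one term lie in different classes. Let $U_i$ be the sum of the terms whose highest-numbered site is $i$, and define $x=\Phi^{-1}(q)$ by
\begin{equation}
x_i=\int_0^{q_i}\exp\big(U_i|_{q_i=y}\big)\,dy.
\end{equation}
Besides $q_i$, only nearby variables of lower classes enter. The Jacobian matrix is therefore triangular, with determinant $\prod_ie^{U_i}$. The difference $x_i-q_i$ is bounded with all its derivatives, and $\partial x_i/\partial q_i$ is bounded away from zero. Solving for $q$ class by class gives a smooth inverse of range at most $RP^d$, and implicit differentiation bounds its derivatives. $\Box$

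For such a $\Phi$, the potential $W=V\circ\Phi$ is admissible, and $Z_W=\int e^{U-\beta V}dq$.

Choose a periodic configuration with energy per site $v_+<v_1$. Choose also a large constant one, different from the first at every site, with $v_->v_2$. A periodic affine change of each variable turns them into $q\equiv+1$ and $q\equiv-1$. Conjugating $\Phi$ by this change only adds a constant to $\psi_W$. By shifting the energy we may also assume $\phi_k\geqslant u(q_k)$.

We need a small parameter $\eta\leqslant1/4$ and large parameters $J$ and $K\geqslant1/\eta$, chosen in this order. Let $I=\{y:||y|-1|\leqslant\eta\}$. Let $\chi$ and $\tilde\chi$ be smooth, even, compactly supported functions with values in $[0,1]$. We require that $\chi=1$ on $I$, that $\chi=0$ at distance $1/K$ or more from $I$, and that $\tilde\chi=1$ on $[-2,2]$. With $\kappa_i=\prod_{j\in\Nb_i}\chi(q_j)$, set
\begin{align}
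U={}&\ln K\sum_i\chi(q_i)+J\sum_{\langle ij\rangle}\kappa_i\kappa_jq_iq_j\nonumber\\
&+\beta_c\sum_k\phi_k\prod_{j\in B_k}\tilde\chi(q_j),\label{U}
\end{align}
where $\langle ij\rangle$ are nearest-neighbor bonds. Let $\Pb$ and $\langle\cdot\rangle$ refer to the probability density proportional to $e^{U-\beta_cV}$. A site is now called good if $q_i\in I$, and $S$ is the random set of bad sites.

The second step shows that bad sites are rare. Fix the configuration outside a set $Y$, with all outside sites within distance $2r$ of $Y$ good. Then
\begin{equation}\label{ratio}
\frac{\int_{(\R\setminus I)^Y}e^{\beta_cV_Y/2}\,e^{U-\beta_cV}dq_Y}{\int_{I^Y}e^{U-\beta_cV}dq_Y}\leqslant\epsilon_1^{|Y|},\qquad\epsilon_1=\frac{C_J}{\eta K},
\end{equation}
with $C_J$ independent of $K$ and $L$. To see this, note that only $O(|Y|)$ terms of the last two sums in (\ref{U}) depend on $q_Y$, and each is bounded independently of $K$. Apart from these terms, a site contributes at most $\int_{\R\setminus I}K^\chi e^{-\beta_cu/2}\leqslant4+\int e^{-\beta_cu/2}$ to the numerator. In the denominator it contributes $4\eta K$, and there $V_Y\leqslant{\rm const}\,|Y|$.

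Summing (\ref{ratio}) over the possible values $Y$ of $S$ gives $\langle e^{\beta_cV_S/2}\rangle\leqslant(1+\epsilon_1)^N$. By Jensen's inequality,
\begin{equation}\label{VS}
\langle V_S\rangle\leqslant2\epsilon_1N/\beta_c.
\end{equation}
Next, call two sites linked if their distance is at most $2r$. If a given set $X$ lies in $S$, let $Y$ be the union of the linked components of $S$ which meet $X$. By (\ref{ratio}), a particular $Y$ has probability at most $\epsilon_1^{|Y|}\leqslant\epsilon_1^{|X|/2}\epsilon_1^{|Y|/2}$. At most $D^{2\ell}$ linked sets of size $\ell$ contain a given site. Hence, for small $\epsilon_1$,
\begin{align}
\Pb(X\subset S)&\leqslant\epsilon_1^{|X|/2}\Big(1+\sum_{\ell\geqslant1}D^{2\ell}\epsilon_1^{\ell/2}\Big)^{|X|}\nonumber\\
&\leqslant(2\sqrt{\epsilon_1})^{|X|}.\label{rare}
\end{align}

The third step establishes long-range order. Put $\sigma_i={\rm sgn}\,q_i$ if $\kappa_i>0$, and $\sigma_i=0$ otherwise. Condition on all $|q_j|$ and on the signs at the sites with $\kappa_j=0$. If $\kappa_i>0$, every term of $\beta_cV$ containing $q_i$ is cancelled exactly by (\ref{U}). The remaining signs therefore form an Ising model {\em in zero field}, with couplings $J_{ij}=J\kappa_i\kappa_j|q_iq_j|\geqslant0$. In particular, $m=N^{-1}\sum_i\sigma_i$ has a symmetric distribution.

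We use two standard facts about the random-cluster representation of such a model \cite{Grimmett}. For $i\neq j$, the mean of $\sigma_i\sigma_j$ is the probability that $i$ and $j$ are joined by open bonds. Given all other bonds, a bond is closed with probability at most $1-\tanh J_{ij}$.

Now $J_{ij}\geqslant J/2$ unless one of the at most $2D$ sites of $\Nb_i\cup\Nb_j$ is bad, and one site affects at most $2dD$ bonds in this way. Summing over the subset of affected bonds and using (\ref{rare}), we find that $\ell$ given bonds are all closed with probability at most $\epsilon_2^\ell$, where
\begin{equation}
\epsilon_2=1-\tanh(J/2)+2D(2\sqrt{\epsilon_1})^{1/(2dD)}.
\end{equation}
This is as small as we like for large $J$ and $K$.

The Peierls argument now applies. Two sites on a common coordinate line lie in a planar $L\times L$ square, in which we ignore the bonds that wrap around. If they are not joined there, a minimal cut of $\ell$ closed bonds separates them, and this cut is a path on the dual lattice. It passes within distance $\ell$ of one of the two sites. This is trivial for $\ell\geqslant L$. For $\ell<L$, some row and some column are uncut, and the side not containing them spans at most $\ell$ rows and $\ell$ columns. There are thus $O(\ell^23^\ell)$ possible cuts. Any two sites of $\Lambda$ are related by at most $d$ such steps, so
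\begin{equation}
\langle1-m^2\rangle\leqslant{\rm const}\cdot\epsilon_2+1/N.
\end{equation}
For small $\epsilon_2$ and large $L$, each of the two events $\pm m\geqslant1-\eta$ consequently has probability at least $1/3$.

On such an event, $|q_i\mp1|\leqslant2\eta$ at all but $\eta N$ sites. At most $D\eta N$ blocks contain an exceptional site, and the term of each is either bounded or included in $V_S$. Therefore
\begin{equation}
|V/N-v_\pm|\leqslant{\rm const}\cdot\eta+V_S/N,
\end{equation}
with a constant independent of $\eta$, $J$ and $K$. Together with (\ref{VS}), this gives $\Pb(V\leqslant Nv_1)\geqslant1/4$ and $\Pb(V\geqslant Nv_2)\geqslant1/4$. Since $Z_W(\beta)/Z_W(\beta_c)=\langle e^{-(\beta-\beta_c)V}\rangle$, we obtain
\begin{equation}
\frac{Z_W(\beta)}{Z_W(\beta_c)}\geqslant\frac14\left\{
\begin{array}{ll}
e^{-(\beta-\beta_c)Nv_1}&\mbox{for }\beta>\beta_c,\\
e^{-(\beta-\beta_c)Nv_2}&\mbox{for }\beta<\beta_c.
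\end{array}\right.
\end{equation}
This implies (\ref{kink}), for the upper limit (\ref{psi}) as well as for any subsequential limit. Theorem 2 is proved.

{\em A potential with a single critical point:} Lemma 2 enlarges the unit cell. For uncoupled oscillators, $V=\sum_iq_i^2$ in $d\geqslant2$, this can be avoided. Let $s$ be smooth, odd and non-decreasing, with $s(y)=1$ for $y\geqslant1/2$. Let $b\geqslant0$ be smooth and supported in $[-4,-3]\cup[1,2]$, with $\int b\,e^{-\beta_cy^2}dy=K$ on each of the two intervals. With $e_\mu$ the lattice unit vectors, put
\begin{equation}\label{osc}
x_i=q_i+w_i\int_0^{q_i}b,\quad w_i=e^{J\sum_{\mu=1}^ds(q_i)s(q_{i+e_\mu})}.
\end{equation}
Since $s(x_i)=s(q_i)$, the $w_i$ can be read off from $x$. So (\ref{osc}) has a smooth, translation-invariant inverse $\Phi$ of range one, with the same kind of bounds as before. The product $(\partial w_i/\partial q_j)\int_0^{q_i}b$ vanishes unless $|q_j|<1/2$ and $|q_i|>1$. The Jacobian matrix of (\ref{osc}) is therefore triangular, with determinant $\prod_i[1+w_ib(q_i)]$.

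Expand this product, and label a site bad if it takes the term $1$. At $\beta_c$, given everything else, a site is bad with probability at most $C_J/K$. The mean of $q_i^2$ times the indicator of this event obeys a bound of the same form. Given the labels and the values $|q_i|$ at bad sites, the signs of the $q_i$ form a zero-field ferromagnet, with coupling $J$ between good neighbors. The third step above applies again. Good sites have $q_i^2\leqslant4$ if positive and $9\leqslant q_i^2\leqslant16$ if negative. Hence (\ref{kink}) holds with $v_1=5$ and $v_2=8$ for large $J$ and $K$. Yet the only critical point of $W=\|\Phi\|^2$ is a nondegenerate minimum, and every $M_v$ with $v>0$ is a ball.

{\em Discussion of the results:} A purely topological condition which is sufficient for a phase transition among admissible potentials is satisfied by {\em no}\/ potential covered by Theorem 1. A purely topological condition which is necessary is satisfied by {\em every}\/ admissible potential in $d\geqslant2$. The obstacle noticed in \cite{Kastner} is therefore not caused by a lack of confinement. For example, the ferromagnetic $\varphi^4$ model has a constant ground state. It is thus equivalent to a smooth, confining, translation-invariant nearest-neighbor model which has no transition at any temperature.

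Passing to Morse theory does not help to locate a transition. A diffeomorphism preserves critical values, nondegeneracy and indices. By the last part of Theorem 1, these data cannot force a transition at any given energy above $v_0$. By Theorem 2, they cannot forbid one there.

The model (\ref{osc}) also bears on the weakened forms of necessity proposed in \cite{AnRuZa,Gori18,Gori22}. Above its ground state there is no topology change to which the transition could be assigned. Its level sets are images of round spheres under maps which are bi-Lipschitz uniformly in $N$. Furthermore, on a shell $0<v_1\leqslant W/N\leqslant v_2$ we have $\|\nabla W\|^2\geqslant{\rm const}\cdot N$. On the same shell, the moduli of all partial derivatives of a given order of $W$, or of $\|\nabla W\|^2$, add up to $O(N)$. By the product rule, the corresponding sums for the vector field $\xi=\nabla W/\|\nabla W\|^2$ are bounded uniformly in $N$. So such a bound does not exclude a first-order transition. The ``asymptotic diffeomorphicity'' of \cite{Gori22} is this bound with the supremum over the shell taken term by term. We make no claim about that version, but note that it already fails for the uncoupled oscillators, where $\sup|\partial_i\xi_j|$ is of order $1/N$ for each of the $N(N-1)$ pairs $i\neq j$.

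The theorems have limits. The deformed potentials are smooth but need not be analytic, and those of Theorem 2 contain multi-site interactions. In Theorem 1, the map which works at all temperatures has $h'(0)=0$, and potentials without a periodic ground state are not covered. Compact configuration spaces have not been treated. Finally, our maps need not respect symmetries or Hessian determinants, so criteria which use such information \cite{BaCa,KSS} are not excluded by this argument.

{\em Summary:} We have deformed smooth, finite-range, confining potentials without altering the topology of any of the sets $M_v$. If the potential has a periodic ground state and no flat minima, a single-site deformation makes its free energy analytic at all temperatures. In two or more dimensions, a finite-range diffeomorphism gives any such potential a first-order transition at a chosen temperature and energy. Within these classes, every informative criterion for a phase transition must use more than the topology of configuration space.

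\end{document}
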